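\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vu}{\boldsymbol{u}}
\numberwithin{equation}{section}

\title[Finitely many non-real eigenvalues in the elliptic GinOE]{The probability of finitely many non-real eigenvalues in the elliptic real Ginibre ensemble:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

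\begin{abstract}
Let $p_{n,n-2l}$ be the probability that a real elliptic Ginibre matrix of size $n$ has exactly $l$ pairs of non-real eigenvalues. Akemann, Byun and Lee found its asymptotics for fixed $l$, at strong and at weak non-Hermiticity. We give a short proof of their theorem. A Fourier transform shows that $p_{n,n-2l}/p_{n,n}$ is the $l$-th elementary symmetric function of the eigenvalues of $T-I$, where $T$ is the moment matrix of an explicit weight on a circle. The strong regime then follows from Cauchy's determinant and Laplace's method, and the weak regime from a Riemann sum and a norm bound. No potential theory, Szeg\H{o} theorem, skew-orthogonal polynomials or Plancherel--Rotach asymptotics are needed. The argument also gives the constant term at strong non-Hermiticity, the error $O(1/n)$ in both regimes, and the case of odd $n$.
\end{abstract}

\maketitle

\section{Introduction and Main results}

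A real random matrix can have eigenvalues exactly on the real axis, and their number is one of the basic counting statistics of non-Hermitian random matrix theory. One can ask for its typical size, for its fluctuations, and for the probability that it is unusually small or large. This paper concerns the far right tail, where only a bounded number of eigenvalues leave the axis.

Let $G$ be an $n\times n$ matrix of independent standard real Gaussians, that is, a member of the real Ginibre ensemble (GinOE); see \cite{BF25} for a survey. The elliptic GinOE with parameter $\tau\in[0,1)$ is the law of
\[
X=\frac{\sqrt{1+\tau}}{2}(G+G^T)+\frac{\sqrt{1-\tau}}{2}(G-G^T).
\]
We write $p_{n,m}$ for the probability that exactly $m$ eigenvalues of $X$ are real. The limit $n\to\infty$ is taken in one of two ways.
\begin{itemize}
\item \textbf{Strong non-Hermiticity}: $\tau$ does not depend on $n$.
\smallskip
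\item \textbf{Weak non-Hermiticity}: $\tau=1-\alpha^2/n$, where $\alpha$ does not depend on $n$.
\end{itemize}

The mean number of real eigenvalues has order $\sqrt n$ in the first regime \cite{EKS94,FN08} and order $n$ in the second \cite{BKLL23}. The fluctuations are Gaussian in both \cite{BMS25,Fo24}. The left tail is studied in \cite{KPTTZ16,BMS25}, and deviations on the scale of the mean in \cite{BJLS25}. In the right tail, $p_{n,n}$ is known exactly \cite{Ed97,FN08}, and the asymptotics of $p_{n,n-2}$ for $\tau=0$ go back to \cite{AK07}. Akemann, Byun and Lee \cite[Theorem 1.1]{ABL25} treated $p_{n,n-2l}$ for every fixed $l$ in both regimes. We prove their theorem in the following sharper form, where $I_0$ and $I_1$ are the modified Bessel functions of the first kind.

\begin{theorem}[\textbf{The probability of $l$ non-real pairs}]\label{thm:main}
Fix an integer $l\ge0$, and let $n\to\infty$ through integers of either parity.
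\begin{itemize}
\item[\textup{(i)}] \textup{\textbf{(Strong non-Hermiticity)}} If $\tau\in[0,1)$ is fixed, then
\[
\log p_{n,n-2l}=a_1n^2+a_2n+a_3\log n+a_4+O(n^{-1}),
\]
where
\begin{gather*}
a_1=-\frac14\log\frac{2}{1+\tau},\qquad
a_2=\frac14\log\frac{2}{1+\tau}+l\log\frac{3-\tau}{1+\tau},\qquad
a_3=-\frac{l^2}{2},\\
a_4=l^2\log\frac{(3-\tau)(1+\tau)}{4\sqrt2\,(1-\tau)^{3/2}}
-\frac l2\log\frac{2\pi(3-\tau)}{1+\tau}+\sum_{j=0}^{l-1}\log (j!).
\end{gather*}
\item[\textup{(ii)}] \textup{\textbf{(Weak non-Hermiticity)}} If $\tau=1-\alpha^2/n$ with $\alpha>0$ fixed, then
\[
\log p_{n,n-2l}=b_1n+b_2\log n+b_3+O(n^{-1}),
\]
where
\begin{gather*}
b_1=-\frac{\alpha^2}{8},\qquad b_2=l,\qquad
b_3=l\log\frac{\kappa(\alpha)}{2}-\log(l!)+\frac{\alpha^2}{8}-\frac{\alpha^4}{32},\\
\kappa(\alpha)=e^{\alpha^2/2}\Big(I_0\big(\tfrac{\alpha^2}{2}\big)-I_1\big(\tfrac{\alpha^2}{2}\big)\Big)-1 .
\end{gather*}
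\end{itemize}
\end{theorem}

In \cite{ABL25} the size $n$ is even, part (i) has $O(1)$ in place of $a_4+O(n^{-1})$, and the error in part (ii) is $O(n^{-\epsilon})$ for some $\epsilon>0$. The value $\alpha=0$, also allowed there, is trivial: $X$ is symmetric, so $p_{n,n}=1$, while both sides of (ii) equal $-\infty$ for $l\ge1$. For $l=1$ our $a_4$ agrees with the constant in \cite[Theorem 1.2]{ABL25}. That second theorem also gives the higher-order coefficients for $l=1$, which we do not recompute; see Remark~\ref{rem:one}.

To our knowledge, the only earlier proof is the one in \cite{ABL25}, and it uses a different method in each regime. For (i) the real eigenvalues are integrated out by the strong Szeg\H{o} theorem for the Gaussian orthogonal ensemble, and the resulting effective potential is minimised. For (ii) a Pfaffian kernel is estimated in the bulk, at the edge and outside the spectrum by complex Plancherel--Rotach asymptotics. Here both parts are read off from one exact formula, Proposition~\ref{prop:T}. The only fact about the ensemble that we quote is its basic finite-$n$ Pfaffian formula \cite{Si07,FN08}.

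Several ideas have precedents. Determinantal generating functions for $p_{n,m}$ appear in \cite{KA05,AK07,FN08}, and versions with a symmetric matrix in \cite{KPTTZ16,BMS25}. The reality of their zeros, which we re-derive and use for (ii), was exploited for local limit theorems in \cite{BF25,Fo24}. As in \cite{ABL25}, the power $n^{-l^2/2}$ in (i) comes from a squared Vandermonde determinant at a non-degenerate maximum, and (ii) is reduced to $l=1$. The steps that we have not found in the literature are the Fourier reduction in Lemma~\ref{lem:hankel} and the circle representation \eqref{eq:T}.

\subsection*{Organisation of the paper}
Section~\ref{sec:exact} derives the exact formula, and Section~\ref{sec:one} specialises it to $l=1$. Parts (i) and (ii) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:strong} and~\ref{sec:weak}.

\section{Integrable structure: from the Pfaffian to moments on a circle}\label{sec:exact}

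Let $n\ge2$ and put
\[
N=\lfloor n/2\rfloor,\qquad \nu=n-2N-\tfrac12 .
\]
Thus $\nu=-\frac12$ for even $n$ and $\nu=\frac12$ for odd $n$. We also set
\[
\gamma=\frac{1-\tau}{2},\qquad
\lambda=\frac1{1-\gamma}=\frac{2}{1+\tau},\qquad
\beta=\gamma\lambda=\lambda-1,\qquad
R=\lambda+\beta=\frac{3-\tau}{1+\tau}.
\]
In this section $C$ denotes non-zero factors that do not depend on the variable $s$.

Our starting point is the following standard consequence of the joint eigenvalue density \cite{LS91,Ed97}. For $0\le j<n$ let $F_j(\zeta)$ be $e^{-\zeta^2/2}$ times any real polynomial of degree $j$, and define
\begin{align*}
A_{jk}&=\int_{\R^2}\sgn(x'-x)F_j(x)F_k(x')\,dx\,dx',\\
B_{jk}&=2i\int_0^\infty\!\!\int_\R\Big(F_j(\zeta)F_k(\bar\zeta)-F_j(\bar\zeta)F_k(\zeta)\Big)\erfc\Big(\frac{y}{\sqrt\gamma}\Big)\,dx\,dy,\qquad \zeta=x+iy.
\end{align*}
For even $n$, \cite[Proposition 1]{FN08} states that
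\begin{equation}\label{eq:pf}
\mathcal G(s):=\sum_{l=0}^Np_{n,n-2l}\,s^l=C\,\Pf\big[A_{jk}+sB_{jk}\big]_{j,k=0}^{n-1}.
\end{equation}
For odd $n$ the same holds once the matrix is bordered antisymmetrically by the column $(\int_\R F_j)_{j=0}^{n-1}$. This is \cite[Theorem 2.1]{Si07} after a change of scale: the matrix $Y=X/\sqrt{1-\tau^2}$ has density proportional to the multiplicative class function $e^{\tau\Tr Y^2/2}$ with respect to the GinOE, and one gives each non-real eigenvalue the extra weight $\sqrt s$.

Both $A$ and $B$ are invariant under real translations of the functions $F_j$. This suggests passing to Fourier space, where they become multiplication operators.

\begin{lemma}[\textbf{Reduction to a Hankel determinant}]\label{lem:hankel}
We have
\begin{equation}\label{eq:hankel}
\mathcal G(s)=C\det\bigg[\int_0^\infty t^{j+k}\big(1+s(e^{\gamma t}-1)\big)\,t^\nu e^{-t}\,dt\bigg]_{j,k=0}^{N-1}.
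\end{equation}
\end{lemma}

\begin{proof}
Choose
\[
F_j(\zeta)=\frac{d^j}{d\zeta^j}e^{-\zeta^2/2}=\frac1{\sqrt{2\pi}}\int_\R(i\xi)^je^{-\xi^2/2}e^{i\xi\zeta}\,d\xi .
\]
For real $y$, Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\int_\R F_j(x+iy)F_k(x-iy)\,dx=\int_\R(i\xi)^j(-i\xi)^ke^{-\xi^2-2\xi y}\,d\xi,
\end{equation}
and an integration by parts gives
\begin{equation}\label{eq:erfc}
\int_0^\infty2\xi\sinh(2\xi y)\erfc\Big(\frac y{\sqrt\gamma}\Big)dy
=\frac{2}{\sqrt{\pi\gamma}}\int_0^\infty(\cosh(2\xi y)-1)e^{-y^2/\gamma}dy=e^{\gamma\xi^2}-1 .
\end{equation}
Let $k\ge1$. Since $F_k=F_{k-1}'$, we have $A_{jk}=-2\int_\R F_jF_{k-1}$, which is evaluated by \eqref{eq:planch} with $y=0$. For $B_{jk}$ we use \eqref{eq:planch} at $\pm y$ and then \eqref{eq:erfc}; Fubini's theorem applies because $\gamma<1$. The result is
\begin{equation}\label{eq:entry}
A_{jk}+sB_{jk}=-2\int_\R(i\xi)^j(-i\xi)^{k-1}\big(1+s(e^{\gamma\xi^2}-1)\big)e^{-\xi^2}\,d\xi .
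\end{equation}

If $n$ is odd, the border is $\int_\R F_j=\sqrt{2\pi}\,\delta_{j0}$, and expanding the Pfaffian along it deletes the index $0$. For either parity we are left with the even indices $2j+2\nu+1$ and the odd indices $2k+1$, where $0\le j,k<N$. By \eqref{eq:entry} and antisymmetry, entries whose two indices have the same parity vanish. Up to sign, the Pfaffian is therefore the determinant of the block with even rows and odd columns. Substituting $t=\xi^2$ in \eqref{eq:entry} and removing the factors $\pm2(-1)^{j+k}$ gives \eqref{eq:hankel}.
\end{proof}

For $\theta\in[-\pi,\pi]$ put
\[
z(\theta)=\beta+\lambda e^{i\theta},\qquad \omega(\theta)=\lambda^{\nu+1}(1+\gamma e^{i\theta})^\nu ,
\]
with the principal branch of the power. Since $\lambda-\beta=1$,
\begin{equation}\label{eq:modz}
|z(\theta)|^2=1+2\beta\lambda(1+\cos\theta)=R^2-4\beta\lambda\sin^2(\theta/2).
\end{equation}
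We define the $N\times N$ moment matrix
\begin{equation}\label{eq:T}
T_{jk}=\int_{-\pi}^{\pi}z(\theta)^j\,\overline{z(\theta)}{}^{\,k}\,\omega(\theta)\,\frac{d\theta}{2\pi},\qquad 0\le j,k<N,
\end{equation}
and the lower triangular matrices
\begin{equation}\label{eq:PQ}
P_{jm}=\binom{j}{j-m}\lambda^m\beta^{j-m},\qquad
Q_{jm}=\binom{j+\nu}{j-m}\lambda^m\beta^{j-m},\qquad 0\le m\le j<N.
\end{equation}
For a square matrix $M$, let $e_l(M)$ be the $l$-th elementary symmetric function of its eigenvalues, or equivalently the sum of its principal $l\times l$ minors.

\begin{proposition}[\textbf{Exact formula}]\label{prop:T}
We have $T=\lambda^{\nu+1}PQ^T$, and the eigenvalues of $T$ are real and at least $1$. Moreover, for $0\le l\le N$,
\begin{equation}\label{eq:exact}
p_{n,n}=\lambda^{-n(n-1)/4},\qquad \frac{p_{n,n-2l}}{p_{n,n}}=e_l(T-I).
\end{equation}
\end{proposition}

\begin{proof}
The binomial theorem gives $z^j=\sum_{m=0}^jP_{jm}e^{im\theta}$. Since $\gamma<1$, the binomial series gives
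\[
\bar z^{\,k}(1+\gamma e^{i\theta})^\nu=\lambda^ke^{-ik\theta}(1+\gamma e^{i\theta})^{k+\nu}
=\sum_{m=-\infty}^{k}\binom{k+\nu}{k-m}\lambda^m\beta^{k-m}e^{-im\theta}.
\]
Multiplying the two expansions and integrating, we obtain $T=\lambda^{\nu+1}PQ^T$.

Next let $\ell_j=(-1)^jL_j^{(\nu)}$, where $L^{(\nu)}_j$ is the Laguerre polynomial. We need two classical identities, orthogonality and the multiplication formula \cite[\S18.3 and \S18.18(iii)]{NIST}. As $1-\lambda=-\beta$, they read
\[
\int_0^\infty\ell_j(t)\ell_k(t)\,t^\nu e^{-t}dt=h_j\delta_{jk},\quad h_j=\frac{\Gamma(j+\nu+1)}{j!},
\qquad \ell_j(\lambda t)=\sum_{m=0}^jQ_{jm}\ell_m(t).
\]
Let $H=\operatorname{diag}(h_0,\dots,h_{N-1})$ and $S_{jk}=\int_0^\infty\ell_j(t)\ell_k(t)e^{\gamma t}\,t^\nu e^{-t}dt$. The substitution $t\mapsto\lambda t$ gives $S=\lambda^{\nu+1}QHQ^T$. From \eqref{eq:PQ} we have $Q_{jm}h_m/h_j=P_{jm}$, so $H^{-1}S=T$. Since $e^{\gamma t}\ge1$, the symmetric matrix $S-H$ is positive semi-definite. Hence $T$, which is similar to $H^{-1/2}SH^{-1/2}$, has its eigenvalues in $[1,\infty)$.

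Finally, row and column operations replace $t^{j+k}$ by $\ell_j(t)\ell_k(t)$ in \eqref{eq:hankel}. Thus
\[
\mathcal G(s)=C\det\big(H+s(S-H)\big)=p_{n,n}\det\big(I+s(T-I)\big),
\]
where the constant was fixed at $s=0$. Comparing coefficients gives the second formula in \eqref{eq:exact}. The first follows from $\mathcal G(1)=1$ and $\det T=\lambda^{N(N+\nu)}=\lambda^{n(n-1)/4}$.
\end{proof}

\section{Special case: a single non-real pair}\label{sec:one}

For $l=1$, Proposition~\ref{prop:T} says that
\begin{equation}\label{eq:trace}
\frac{p_{n,n-2}}{p_{n,n}}=\Tr(T-I)=\sum_{j=0}^{N-1}\int_{-\pi}^\pi|z(\theta)|^{2j}\omega(\theta)\,\frac{d\theta}{2\pi}-N .
\end{equation}
At weak non-Hermiticity the right-hand side is a Riemann sum.

\begin{lemma}[\textbf{The trace at weak non-Hermiticity}]\label{lem:trace}
Let $\tau=1-\alpha^2/n$ with $\alpha>0$ fixed. Then $\kappa(\alpha)>0$ and $\Tr(T-I)=\frac12\kappa(\alpha)n+O(1)$.
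\end{lemma}

\begin{proof}
Put $x=\alpha^2/2$, so that $\gamma=x/n$. Then $2\beta\lambda=x/N+O(N^{-2})$, and $\omega=1+O(N^{-1})$ uniformly in $\theta$. By \eqref{eq:modz}, uniformly in $0\le j<N$,
\[
T_{jj}=f\Big(\frac{xj}{N}\Big)+O(N^{-1}),\qquad
f(t)=\int_{-\pi}^\pi e^{t(1+\cos\theta)}\frac{d\theta}{2\pi}=e^tI_0(t).
\]
As $f$ is smooth, it follows that
\[
\Tr(T-I)=\frac Nx\int_0^x(f(t)-1)\,dt+O(1).
\]
The relations $I_0'=I_1$ and $(tI_1)'=tI_0$ show that $te^t(I_0(t)-I_1(t))$ is a primitive of $f$. The last integral therefore equals $x\kappa(\alpha)$, and it is positive because $f(t)>1$ for $t>0$.
\end{proof}

\begin{remark}\label{rem:one}
The following comparisons are not needed later. For $\tau=0$, \eqref{eq:trace} gives $p_{4,2}=\frac{11\sqrt2}{16}-\frac14$ and $p_{5,3}=\frac{13\sqrt2}{32}-\frac1{16}$, in agreement with \cite{Ed97}. For general $\tau$ and even $n$, take $\rho=|z(\theta)|$ as the variable of integration. Then
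\[
\re\omega=\frac{\sqrt{\lambda(\rho+1)(\rho+R)}}{2\rho},\qquad
\Big|\frac{d\theta}{d\rho}\Big|=\frac{2\rho}{\sqrt{(R^2-\rho^2)(\rho^2-1)}},
\]
and \eqref{eq:trace} becomes
\[
\frac{p_{n,n-2}}{p_{n,n}}=\frac{\sqrt\lambda}{\pi}\int_1^R\frac{\rho^n-1}{\rho^2-1}\,\frac{d\rho}{\sqrt{(R-\rho)(\rho-1)}}-\frac n2 .
\]
With $\rho=R-2\beta s$ this is equivalent to \cite[Lemma 3.1]{ABL25}, the integral from which the higher-order coefficients for $l=1$ are computed there.
\end{remark}

\section{General case: strong non-Hermiticity}\label{sec:strong}

Here $\tau\in[0,1)$ is fixed, so $R>1$ is fixed as well. We write $e_l(T)$ as an $l$-fold integral, sum a geometric series, and apply Laplace's method at $\theta=0$. The shift from $T$ to $T-I$ will then be negligible. Below, $\Delta(\vz)=\prod_{j<k}(z_k-z_j)$.

\begin{lemma}[\textbf{Principal minors of the moment matrix}]\label{lem:strong}
For fixed $l\ge0$,
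\[
e_l(T)=e^{a_4}\,R^{nl}\,n^{-l^2/2}\,\big(1+O(n^{-1})\big),
\]
where $a_4$ is as in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
We may assume $l\ge1$. Write $z_j=z(\theta_j)$ for $1\le j\le l$. By \eqref{eq:T} and Andr\'eief's identity, the principal minor of $T$ indexed by an $l$-element set $J$ is
\[
\frac1{l!}\int_{[-\pi,\pi]^l}\Big|\det\big[z_j^m\big]_{1\le j\le l,\;m\in J}\Big|^2\prod_{j=1}^l\omega(\theta_j)\frac{d\theta_j}{2\pi}.
\]
By the Cauchy--Binet formula, the squared determinants sum over $J$ to $\det[\sum_{m=0}^{N-1}(z_j\bar z_k)^m]$. Taking the factor $(z_j\bar z_k)^N$ out of each entry, we find
\begin{equation}\label{eq:el}
e_l(T)=\frac1{l!}\int_{[-\pi,\pi]^l}\det\bigg[\sum_{m=1}^N(z_j\bar z_k)^{-m}\bigg]_{j,k=1}^l\ \prod_{j=1}^l|z_j|^{2N}\omega(\theta_j)\frac{d\theta_j}{2\pi}.
\end{equation}

By \eqref{eq:modz}, $|z(\theta)|$ decreases strictly from $R$ to $1$ as $|\theta|$ runs from $0$ to $\pi$. Put $r=|z(\pi/2)|\in(1,R)$. The entries of the determinant in \eqref{eq:el} have modulus at most $N$, so the region where some $|\theta_j|>\pi/2$ contributes $O(N^lR^{2Nl}(r/R)^{2N})$. On the remaining cube all $|z_j|\ge r$, and the entries are $(z_j\bar z_k-1)^{-1}+O(r^{-2N})$, with a bounded main term. Cauchy's determinant formula
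\[
\det\Big[\frac1{z_j\bar z_k-1}\Big]_{j,k=1}^l=\frac{|\Delta(\vz)|^2}{\prod_{j,k=1}^l(z_j\bar z_k-1)}
\]
therefore gives, for some $c>0$,
\begin{equation}\label{eq:cauchy}
e_l(T)=\frac1{l!}\int_{[-\frac\pi2,\frac\pi2]^l}\frac{|\Delta(\vz)|^2}{\prod_{j,k}(z_j\bar z_k-1)}\prod_{j=1}^l|z_j|^{2N}\omega(\theta_j)\frac{d\theta_j}{2\pi}+O(R^{nl}e^{-cn}).
\end{equation}

Define $u(\theta)$, with the sign of $\theta$, by $|z(\theta)|^2=R^2e^{-u^2}$. By \eqref{eq:modz}, $u$ is an odd smooth function with positive derivative on $(-\pi,\pi)$, and $u'(0)=\sigma:=\sqrt{\beta\lambda}/R$. In the variables $u_j=u(\theta_j)$ the quotients $(z_k-z_j)/(u_k-u_j)$ are smooth, and have modulus $\lambda/\sigma$ at the origin. So the main term of \eqref{eq:cauchy} equals
\[
\frac{R^{2Nl}}{l!}\int_{[-u_0,u_0]^l}g(\vu)\,\Delta(\vu)^2e^{-N|\vu|^2}\,d\vu,\qquad u_0=u(\pi/2),
\]
where $g$ is smooth on the closed cube and depends on $n$ only through $\nu$. From $R^2-1=4\beta\lambda$ and $\omega(0)=\lambda R^\nu$ we get
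\[
g(0)=\Big(\frac\lambda\sigma\Big)^{l(l-1)}(4\beta\lambda)^{-l^2}\Big(\frac{\lambda R^\nu}{2\pi\sigma}\Big)^l
=\Big(\frac{R^\nu}{2\pi}\Big)^l(4\beta\sigma)^{-l^2}.
\]
Now expand $g(\vu)=g(0)+\nabla g(0)\cdot\vu+O(|\vu|^2)$. The linear term integrates to zero by the symmetry $\vu\mapsto-\vu$. By scaling, the remainder contributes $O(N^{-l^2/2-1})$ to the integral. For the constant term we extend the domain to $\R^l$, at an exponentially small cost, and use the normalisation of the Gaussian unitary ensemble (see e.g.\ \cite{Fo10}),
\[
\int_{\R^l}\Delta(\vu)^2e^{-N|\vu|^2}\,d\vu=(2\pi)^{l/2}(2N)^{-l^2/2}\prod_{j=1}^lj!\,.
\]
Since $2N+\nu=n-\frac12$, we arrive at
\[
e_l(T)=R^{nl}n^{-l^2/2}\,(4\beta\sigma)^{-l^2}(2\pi R)^{-l/2}\Big(\prod_{j=0}^{l-1}j!\Big)\big(1+O(n^{-1})\big).
\]
The constant is $e^{a_4}$, because $\dfrac1{4\beta\sigma}=\dfrac{(3-\tau)(1+\tau)}{4\sqrt2\,(1-\tau)^{3/2}}$.
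\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(i)}]
Applying Lemma~\ref{lem:strong} to each $k<l$, we have
\[
e_l(T-I)=\sum_{k=0}^l(-1)^{l-k}\binom{N-k}{l-k}e_k(T)=e_l(T)+O\big(n^lR^{n(l-1)}\big).
\]
As $R>1$, the error is exponentially smaller than $e_l(T)$. Hence \eqref{eq:exact} and Lemma~\ref{lem:strong} give
\[
\log p_{n,n-2l}=-\frac{n(n-1)}4\log\lambda+nl\log R-\frac{l^2}2\log n+a_4+O(n^{-1}),
\]
which is the assertion.
\end{proof}

\section{General case: weak non-Hermiticity}\label{sec:weak}

In this regime the trace of $T-I$ has order $n$, by Lemma~\ref{lem:trace}. We show that its eigenvalues stay bounded, so that the trace alone determines $e_l(T-I)$ to leading order.

\begin{lemma}[\textbf{Norm bound}]\label{lem:norm}
For all $n\ge2$ and $\tau\in[0,1)$, the operator norm of $T$ is at most $\lambda^{3/2}e^{4N\beta}$.
\end{lemma}

\begin{proof}
By \eqref{eq:PQ}, the entries on the $d$-th subdiagonal of $P$ or $Q$ lie between $0$ and $\lambda^N(N\beta)^d/d!$. The norm of a matrix supported on one diagonal is the largest modulus of its entries. Summing over $d\ge0$ and using $\lambda=1+\beta\le e^\beta$, we get $\|P\|,\|Q\|\le e^{2N\beta}$. The claim follows from $T=\lambda^{\nu+1}PQ^T$.
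\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(ii)}]
Let $\mu_1,\dots,\mu_N$ be the eigenvalues of $T-I$, and let $\Sigma$ be their sum. Here $N\beta=N\alpha^2/(2n-\alpha^2)$ is bounded. Thus Proposition~\ref{prop:T} and Lemma~\ref{lem:norm} give $0\le\mu_j\le K$ for all large $n$, with $K$ depending only on $\alpha$.

Expand $\Sigma^l$ as a sum over ordered $l$-tuples of indices. The tuples with distinct entries contribute $l!\,e_l(T-I)$. Every other tuple has equal entries in at least one of the $\binom l2$ pairs of positions. Therefore
\[
0\le\Sigma^l-l!\,e_l(T-I)\le\binom l2\Sigma^{l-2}\sum_{j=1}^N\mu_j^2\le\binom l2K\,\Sigma^{l-1}.
\]
By Lemma~\ref{lem:trace}, $\Sigma=\frac12\kappa(\alpha)n+O(1)$ with $\kappa(\alpha)>0$. So \eqref{eq:exact} yields
\[
\frac{p_{n,n-2l}}{p_{n,n}}=\frac1{l!}\Big(\frac{\kappa(\alpha)\,n}{2}\Big)^l\big(1+O(n^{-1})\big)
\]
and
\[
\log p_{n,n}=\frac{n(n-1)}4\log\Big(1-\frac{\alpha^2}{2n}\Big)=-\frac{\alpha^2}8n+\frac{\alpha^2}8-\frac{\alpha^4}{32}+O(n^{-1}).
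\]
Together these two formulas prove (ii).
\end{proof}

\end{document}
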